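\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\cro}[1]{\langle #1\rangle}

\begin{document}

\title[Weakly dispersive Burgers equations]{A short proof of low regularity well-posedness for weakly dispersive perturbations of Burgers' equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35A02, 35B45, 35Q53}
\keywords{Fractional KdV equation, local well-posedness, unconditional uniqueness, normal form}

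\begin{abstract}
Molinet, Pilod and Vento showed that a family of equations modelled on
\[ \partial_tu-D_x^\alpha\partial_xu=\partial_x(u^2),\qquad 0<\alpha\le1, \]
is locally well-posed in $H^s$, on the line and on the torus, when
\[ s>\max\Big\{1-\frac{3\alpha}4,\ \frac32(1-\alpha),\ \frac32-\frac{\alpha}{1-\alpha}\Big\}, \]
with a lifespan controlled by a weaker Sobolev norm. We give a short proof of their theorem, which also yields unconditional uniqueness in the whole range.

The proof uses neither Bourgain spaces nor dispersive decay, and it is the same on the line and on the torus. The space-time estimates, including the Strichartz estimate, come from one integration by parts in time. The modified energy for the difference of two solutions is replaced by a normal form for a linear transport equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weakly dispersive Burgers equations}
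This paper is concerned with the initial value problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu-Lu=\partial_x(u^2),\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
for a real function $u(t,x)$, with $x$ in $\K=\R$ or $\K=\T=\R/2\pi\Z$. The operator $L$ acts on the Fourier side as multiplication by $i\omega(\xi)$. The model is $\omega(\xi)=\xi|\xi|^\alpha$, $0<\alpha\le1$, which gives the fractional KdV equation and, for $\alpha=1$, the Benjamin--Ono equation. Other examples are the Intermediate Long Wave equation ($\alpha=1$) and the Whitham equation with surface tension ($\alpha=\frac12$).

\subsection{Review of earlier work}
The classical energy method solves \eqref{eq} in $H^s$ for $s>\frac32$ \cite{Kato,ABFS}. Dispersion allows rougher data, but Picard iteration fails on the line at every regularity \cite{MST}. For the Benjamin--Ono equation, the threshold was lowered by Strichartz estimates on short time intervals \cite{KT}, by Tao's gauge transform \cite{Tao}, and finally to $s>-\frac12$ by complete integrability \cite{GKT,KLV}. Ifrim and Tataru \cite{IT} obtained the $L^2$ theory without Bourgain spaces by combining the gauge with a normal form. Gauge transforms also apply when $1<\alpha<2$ \cite{HIKK,AL}.

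For $0<\alpha<1$, Linares, Pilod and Saut \cite{LPS} reached $s>\frac32-\frac{3\alpha}8$ on the line. Building on the energy method of Molinet and Vento \cite{MV}, Molinet, Pilod and Vento \cite{MPV18} obtained $s>\frac32-\frac{5\alpha}4$. On the torus, J\"ockel \cite{Jo} obtained $s>\frac32-\alpha$. The theorem that we reprove is the main result of Molinet, Pilod and Vento \cite{MPV}. It improves on \cite{Jo}, and on \cite{MPV18} when $\alpha>\frac15$.

In \cite{MPV}, uniqueness is unconditional under the extra assumption $s>\frac12$. At lower regularity, unconditional uniqueness is known for the Benjamin--Ono equation \cite{Ki,MP}, and Molinet and Zhu \cite{MZ} recently proved it in $L^2(\R)$ for $\frac{55}{38}<\alpha\le2$.

\subsection{Statement of the results}
Fix $\alpha\in(0,1]$. The two thresholds of \cite{MPV} can be written as
\begin{align}
s_\alpha&=\max\Big\{1-\frac{3\alpha}4,\ \frac32(1-\alpha),\ \frac32-\frac\alpha{1-\alpha}\Big\},\label{sa}\\
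\widetilde s_\alpha&=\max\Big\{\frac12-\frac\alpha4,\ 1-\alpha,\ \frac32-\frac\alpha{1-\alpha}\Big\},\label{sta}
\end{align}
where the last entries are omitted if $\alpha=1$. Note that $\widetilde s_\alpha\le s_\alpha$.

\begin{hypothesis}\label{hyp}
The function $\omega\in C^1(\R)$ is real and odd. For some $\xi_0>0$ it is $C^2$ on $[\xi_0,\infty)$, and $|\omega''(\xi)|\sim\xi^{\alpha-1}$ there.
\end{hypothesis}

This follows from the hypothesis of \cite{MPV}, which also involves $\omega'''$.

\begin{theorem}[Local well-posedness \cite{MPV}]\label{th:main}
Assume Hypothesis \ref{hyp}, and let $\K\in\{\R,\T\}$, $s>s_\alpha$ and $\widetilde s_\alpha<s'\le s$. There are constants $A_0,\beta_0>0$ such that, for every $u_0\in H^s(\K)$ and with
\[ T=A_0(1+\|u_0\|_{H^{s'}})^{-\beta_0}, \]
problem \eqref{eq} has exactly one solution
\begin{equation}\label{class}
u\in C([0,T]:H^s)\cap L^2((0,T):W^{\beta,\infty}),\qquad 0\le\beta<s-\Big(\frac12-\frac\alpha4\Big).
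\end{equation}
If $0<\widetilde T<T$, the solution map is continuous from a neighbourhood of $u_0$ in $H^s$ into $C([0,\widetilde T]:H^s)$.
\end{theorem}

Our proof gives two further conclusions with no extra work.

\begin{theorem}[Unconditional uniqueness and weak Lipschitz bound]\label{th:extra}
Under the same assumptions, the following hold.
\begin{itemize}
\item[(i)] For any $T_1>0$, \eqref{eq} has at most one distributional solution in the space $C([0,T_1]:H^s)$.
\item[(ii)] If $\|u_0\|_{H^s},\|v_0\|_{H^s}\le R$, the solutions given by Theorem \ref{th:main} satisfy, on the shorter of their two time intervals,
\[ \|u(t)-v(t)\|_{H^{-(1+\alpha)/2}}\le C_R\|u_0-v_0\|_{H^{-(1+\alpha)/2}}. \]
\end{itemize}
\end{theorem}

\begin{remark}
To our knowledge, (i) is new for $\frac23<\alpha<1$ and $s_\alpha<s\le\frac12$. In (ii) there is no condition on the low frequencies or on the mean values of the data.
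\end{remark}

\subsection{Strategy of the proof}
We keep three ideas from \cite{MPV}: the symmetrized modified energy for a single solution, the factorized lower bound for the four-wave resonance function, and the use of a gain at high frequencies to prove continuity of the flow. Modified energies of this kind go back to \cite{CKSTT}; see also \cite{HITW}. The simplification comes from three changes.

\smallskip
\emph{One space-time estimate.} As observed in \cite{MV}, a bound for $(\partial_t-L)u$ with the loss of one derivative is enough to exploit nonresonance in an energy estimate. We use this bound directly. In a quadrilinear form with largest frequency $N$ and resonance function $\Omega_4$, we write
\[ 1=\frac{N+i\Omega_4}{N+i\Omega_4} \]
and integrate by parts in time. This is a regularized form of a standard device \cite{Sh,BIT}; a similar regularization appears in \cite{GMS}. It replaces the Bourgain spaces, the time extensions and the modulation decompositions. We then apply the resulting estimate to a half derivative of a squared modulus, the quantity in the Ozawa--Tsutsumi identity \cite{OT}. This gives the Strichartz estimate on $\R$ and $\T$ at once.

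\smallskip
\emph{A transport equation in place of the difference equation.} The longest estimate of \cite{MPV} concerns the difference of two solutions. It requires low frequency weights, a sum of two Bourgain spaces and a second multilinear estimate. We study instead the adjoint of the linearized equation,
\begin{equation}\label{adj}
\partial_t\psi-L\psi=2u\,\partial_x\psi,
\end{equation}
in the ordinary Sobolev space $H^r$, $r=\frac{1+\alpha}2$. At this regularity the Strichartz estimate alone controls $u\partial_x\psi$ in $H^{r-1}$. A bounded change of unknown makes the right-hand side skew-adjoint, up to low frequencies and a cubic term. Partial normal forms of this type were used in \cite{AD,IT,AL}, and the route to a weak Lipschitz bound through the linearized equation is that of \cite{IT}. No gauge transform is needed here, and all the cancellations in the quartic symbols are of first order.

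\smallskip
\emph{Uniqueness from the smooth flow.} By duality, the flow of smooth solutions is Lipschitz in $H^{-r}$ on bounded sets of $H^s$. The nonlinearity is continuous from $H^s$ to this same space $H^{-r}$. Hence the frequency truncations of any solution in $C([0,T]:H^s)$ solve \eqref{eq} up to an error that is small in $H^{-r}$. The telescoping argument behind the error formula for Lipschitz semigroups \cite[Chapter 2]{Br} then identifies that solution. In particular, every multilinear estimate is applied to smooth functions only.

\smallskip
Section \ref{sec:2} fixes the notation and lists the classical facts that we take for granted. Section \ref{sec:3} contains the space-time estimates. Sections \ref{sec:4} and \ref{sec:5} give the energy estimates for \eqref{eq} and \eqref{adj}, and Section \ref{sec:6} proves the theorems. The pointwise bounds on symbols are proved in Appendix \ref{app}.

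\section{Notation, function spaces and classical estimates}\label{sec:2}

\subsection{Notation}
Implicit constants may depend on $\omega$ and on the Sobolev exponents. We write $a\ll b$ when $a\le cb$ for a sufficiently small fixed $c>0$. The letter $\eps$ denotes a positive exponent which may decrease from line to line. We set $\cro\xi=(1+\xi^2)^{1/2}$, let $J^s$ be the multiplier with symbol $\cro\xi^s$, and put
\[ \D=\partial_t-L,\qquad \rho=\frac{1-\alpha}2,\qquad r=\frac{1+\alpha}2=1-\rho=\rho+\alpha. \]

Fix an even $\chi\in C_0^\infty([-2,2])$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Dyadic numbers range over $\{1,2,4,\dots\}$. The multiplier $P_{\le N}$ has symbol $\chi(\xi/N)$, and $P_{>N}=1-P_{\le N}$. We set $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. The symbol of $P_N$ is $\phi_N$, and $u_N=P_Nu$. A frequency has \emph{size} $N$ if it lies in the support of $\phi_N$.

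Frequency integrals are taken with respect to $(2\pi)^{-1}$ times Lebesgue measure on $\R$ or counting measure on $\Z$. Symbols are defined for real frequencies in both cases. On $\Gamma^k=\{\xi_1+\dots+\xi_k=0\}$ we set
\[ \Omega_k=\sum_{j=1}^k\omega(\xi_j),\qquad \Lambda_k(m;f_1,\dots,f_k)=\int_{\Gamma^k}m\prod_{j=1}^k\widehat{f_j}(\xi_j), \]
so that $\Lambda_k(1;f_1,\dots,f_k)=\int f_1\cdots f_k\,dx$. We write $\Lambda_k(m)$ when the functions are clear. The smallest and largest of the $|\xi_j|$ are $\xi_{min}$ and $\xi_{max}$. On $\Gamma^4$, we denote by $M_{min}\le M_{med}\le M_{max}$ the three numbers $|\xi_1+\xi_j|$, $j=2,3,4$. They are invariant under permutations of the frequencies.

A \emph{block} of $\Lambda_k$ is a term in its Littlewood--Paley expansion. The sizes of its frequencies, in increasing order, are always called $N_1\le\dots\le N_k=N$. A block vanishes unless $N_{k-1}\sim N$. There are $O(\log^{k-1}(2N))$ blocks for each $N$, so a gain $N^{-\eps}$ suffices to sum them.

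\subsection{Function spaces}
Time intervals $I$ are compact and have length at most $1$. A function on $I\times\K$ is called \emph{smooth} if it is real and belongs to $C^1(I:H^k)$ for every $k$. For such functions we define
\[ \|u\|_{X^s_I}=\|u\|_{L^\infty_IH^s}+\|\D u\|_{L^1_IH^{s-1}}, \]
and we write $X^s_T$ when $I=[0,T]$. Clearly $\|u_N\|_{X^0_I}\lesssim N^{-s}\|u\|_{X^s_I}$. For smooth $f_j$ and a symbol $m$ of polynomial growth,
\begin{equation}\label{leibniz}
\frac d{dt}\Lambda_k(m)=i\Lambda_k(\Omega_km)+\sum_{j=1}^k\Lambda_k(m;f_1,\dots,\D f_j,\dots,f_k).
\end{equation}

\subsection{Classical estimates}
We use the following product laws:
\begin{align}
\|u^2\|_{H^s}&\lesssim\|u\|_{L^\infty}\|u\|_{H^s}&&\text{if }s\ge0,\label{prod1}\\
\|uv\|_{H^\rho}&\lesssim\|u\|_{H^s}\|v\|_{H^s}&&\text{if }s>\rho,\ 2s>\rho+\tfrac12,\label{prod2}\\
\|zh\|_{H^{-\rho}}&\lesssim\|h\|_{H^{-\rho}}\sum_NN^\rho\|z_N\|_{L^\infty}.\label{prod3}
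\end{align}
The first two are standard, see \cite[Chapter 2]{BCD}. By duality it suffices to prove the third in $H^\rho$. There it holds because $z_NP_{\le8N}h$ has frequencies $O(N)$, while $z_Nh_{N'}$ has frequencies comparable to $N'$ when $N'>8N$.

We also take for granted the following consequences of the classical energy method \cite{Kato,ABFS}. They use only that $L$ is a skew-adjoint Fourier multiplier of finite order.

\begin{proposition}\label{classical}
Every $u_0\in H^\infty$ generates a unique maximal smooth solution $u(t)=S(t)u_0$ of \eqref{eq}, defined on $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_{H^3}$ is unbounded. Given $u$, equation \eqref{adj} has a smooth solution with any prescribed value in $H^\infty$ at any time in $[0,T^*)$. Finally, two smooth solutions of \eqref{eq} on $[0,T]$ satisfy
\begin{equation}\label{H1}
\|u-v\|_{L^\infty_TH^1}\le\exp\big(C\|u+v\|_{L^1_TH^3}\big)\|u_0-v_0\|_{H^1}.
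\end{equation}
\end{proposition}

The last two entries of \eqref{sta} come from the next inequality.

\begin{lemma}\label{numer}
If $\sigma>\widetilde s_\alpha$ and $1\le N_1\le N_2\le N$, then
\[ (N_1N_2)^{\frac12-\sigma}\min\{N_2,N^{1-\alpha}\}\le N^{\alpha-\eps}. \]
\end{lemma}

\begin{proof}
We may assume $\sigma\le\frac32$. If $\sigma\le\frac12$, the left side is at most $N^{2-2\sigma-\alpha}$, and $\sigma>1-\alpha$. If $\sigma>\frac12$, it is at most $N^{(1-\alpha)(\frac32-\sigma)}$, and $(1-\alpha)(\frac32-\sigma)<\alpha$.
\end{proof}

\section{$L^2$-multilinear estimates}\label{sec:3}

In this section $f_j$ has frequencies of size $N_j$, with $N_1\le\dots\le N_k=N$, and bounds on symbols are only required at those frequencies. The Young and Cauchy--Schwarz inequalities give, for $k=3,4$,
\begin{equation}\label{CS1}
|\Lambda_k(m)|\lesssim(N_1\cdots N_{k-2})^{\frac12}\,\sup|m|\,\prod_j\|f_j\|_{L^2}.
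\end{equation}
If $|m|\le h(M_{min})$ on $\Gamma^4$, with $h$ nonincreasing, then also
\begin{equation}\label{CS2}
|\Lambda_4(m)|\lesssim\Big(h(0)+\int_0^\infty h\Big)\prod_j\|f_j\|_{L^2}.
\end{equation}
Indeed, $h(M_{min})\le\sum_{j=2}^4h(|\xi_1+\xi_j|)$. The term $j=2$ contributes
\[ \int h(|\tau|)\,(|\widehat{f_1}|*|\widehat{f_2}|)(\tau)\,(|\widehat{f_3}|*|\widehat{f_4}|)(-\tau)\,d\tau, \]
where both convolutions are bounded by Cauchy--Schwarz. The other two terms are alike. The quantity $h(0)$ accounts for the periodic case.

\begin{proposition}\label{quad}
Let $f_1,\dots,f_4$ be smooth on $I$.
\begin{itemize}
\item[(i)] If $|m|\le M_{med}/N$, or if $|m|\le1$ and $N_1\ll N$, then
\[ \Big|\int_I\Lambda_4(m)\,dt\Big|\lesssim\log(2N)\Big(\frac{N_1}{N_2}\Big)^{\frac12}\min\{N_2,N^{1-\alpha}\}\prod_j\|f_j\|_{X^0_I}. \]
\item[(ii)] If $|m|\le1$, then
\[ \Big|\int_I\Lambda_4(m)\,dt\Big|\lesssim N^{1-\frac\alpha2}\prod_j\|f_j\|_{X^0_I}. \]
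\end{itemize}
\end{proposition}

\begin{proof}
Set $\mu=Nm/(N+i\Omega_4)$. By \eqref{leibniz},
\[ \Lambda_4(m)=\Lambda_4(\mu)+\frac1N\frac d{dt}\Lambda_4(\mu)-\sum_j\Lambda_4\Big(\mu;f_1,\dots,\frac{\D f_j}N,\dots,f_4\Big). \]
We integrate over $I$. Since $\|\D f_j\|_{L^1_IL^2}\lesssim N\|f_j\|_{X^0_I}$, it suffices to bound the norm of the form $\Lambda_4(\mu)$ on $L^2$ functions with the given frequency sizes. By \eqref{Om4} and $M_{min}\lesssim N$,
\[ |\mu|\lesssim\frac{|m|}{1+M_{min}M_{med}N^{\alpha-2}}. \]
Part (ii) follows from \eqref{CS2} with $h(\tau)=(1+\tau^2N^{\alpha-2})^{-1}$.

In part (i), $N_1\ll N$ forces $M_{med}\sim N$ by \eqref{spread}. Under either assumption we therefore have
\[ |\mu|\lesssim(1+M_{min}N^{\alpha-1})^{-1}. \]
If $N_1\ll N_2$, then $M_{min}\gtrsim N_2$ and we apply \eqref{CS1}. If $N_1\sim N_2$, we note that $M_{min}\le4N_2$ and apply \eqref{CS2} with $h(\tau)=\mathbf 1_{\tau\le4N_2}(1+\tau N^{\alpha-1})^{-1}$.
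\end{proof}

\begin{corollary}[Strichartz estimate]\label{strich}
If $u$ is smooth on $I$ and $\beta<s-(\frac12-\frac\alpha4)$, then
\[ \sum_NN^\beta\|u_N\|_{L^4_IL^\infty}\lesssim\|u\|_{X^s_I}. \]
\end{corollary}

\begin{proof}
Bernstein's inequality handles $N=1$. For $N\ge2$, write $u_N=v+\bar v$, where $v$ is the part with positive frequencies. The function $h=|v|^2$ has frequencies in $[-2N,2N]$, so by Cauchy--Schwarz and Bernstein
\[ \|u_N\|_{L^\infty}^4\lesssim\|\widehat h\|_{L^1}^2\lesssim\log(2N)\int(1+|\tau|)|\widehat h(\tau)|^2d\tau\lesssim\log(2N)\big(N\|u_N\|_{L^2}^4+\Lambda_4(m)\big). \]
Here all four functions in $\Lambda_4$ are $u_N$, and $m=|\xi_1+\xi_2|\mathbf 1_{\xi_1,\xi_3>0>\xi_2,\xi_4}$. On the support of $m$ we have $|\xi_1+\xi_2|=|\xi_3+\xi_4|\le\xi_1+\xi_3$, hence $m\le M_{med}$. Proposition \ref{quad}(i) now gives
\[ \|u_N\|_{L^4_IL^\infty}^4\lesssim N^{2-\alpha}\log^2(2N)\|u_N\|_{X^0_I}^4, \]
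and we sum over $N$.
\end{proof}

\section{Energy estimates for solutions}\label{sec:4}

From now on $N_*$ is the dyadic constant of Lemma \ref{res}. It depends only on $\omega$.

\begin{proposition}\label{energy}
Let $\widetilde s_\alpha<s'\le s$, and let $u$ be a smooth solution of \eqref{eq} on $[0,T]$, $T\le1$. For every dyadic $K\ge N_*$ and every $t\in[0,T]$,
\[ \|u_K(t)\|_{L^2}^2\le\|u_K(0)\|_{L^2}^2+CK^{-2s-\eps}(1+\|u\|_{X^{s'}_T})^2\|u\|_{X^s_T}^2. \]
\end{proposition}

\begin{proof}
All forms are evaluated at $u$. Put $\nu(\xi)=\xi\phi_K(\xi)^2$ and
\begin{equation}\label{a4}
a_3=\sum_{j=1}^3\nu(\xi_j),\qquad b_3=\frac{a_3}{\Omega_3},\qquad a_4=\sum_{1\le j<k\le4}(\xi_j+\xi_k)b_3(\xi_j,\xi_k),
\end{equation}
where $b_3(\xi,\eta)$ stands for $b_3(\xi,\eta,-\xi-\eta)$. The equation, \eqref{leibniz} and symmetrization give
\[ \frac d{dt}\|u_K\|_{L^2}^2=-\frac{2i}3\Lambda_3(a_3),\qquad \frac d{dt}\Lambda_3(b_3)=i\Lambda_3(a_3)-\frac i2\Lambda_4(a_4). \]
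Therefore
\begin{equation}\label{mod}
\frac d{dt}\Big(\|u_K\|_{L^2}^2+\frac23\Lambda_3(b_3)\Big)=-\frac i3\Lambda_4(a_4).
\end{equation}
Only blocks with $N\gtrsim K$ contribute to these two forms.

By Lemma \ref{syma}, $|b_3|\lesssim N^{-\alpha}$. Since $s'>\frac12-\alpha$, \eqref{CS1} yields
\[ |\Lambda_3(b_3)|\lesssim\sum_{N\gtrsim K}\sum_{N_1\le N}N_1^{\frac12-s'}N^{-\alpha-2s}\|u\|_{H^{s'}}\|u\|_{H^s}^2\lesssim K^{-2s-\eps}\|u\|_{H^{s'}}\|u\|_{H^s}^2. \]

The same lemma gives $|a_4|\lesssim N_2H^{-\alpha}M_{med}/N$, where $H=\max\{N_2,K\}\lesssim N$. By Proposition \ref{quad}(i), a block of $\int_0^t\Lambda_4(a_4)$ is bounded by a constant times $\log(2N)\|u\|_{X^{s'}_T}^2\|u\|_{X^s_T}^2$ times
\begin{align*}
H^{-\alpha}(N_1N_2)^{\frac12-s'}\min\{N_2,N^{1-\alpha}\}N^{-2s}&\lesssim H^{-\eps}(N/H)^{1-\alpha}N^{-2s}\\
&\le K^{-2s-\eps}(K/N)^{2s-1+\alpha}.
\end{align*}
Here we used Lemma \ref{numer} with $H$ in place of $N$. Since $2s>1-\alpha$, we can sum the blocks. It remains to integrate \eqref{mod}.
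\end{proof}

\section{Energy estimates for the adjoint linearized equation}\label{sec:5}

In this section $s>s_\alpha$. This means that $s>\widetilde s_\alpha$ and
\begin{equation}\label{cond}
s>3\rho,\qquad 2s>2-\frac{3\alpha}2=3\rho+\frac12.
\end{equation}
The second inequality can also be written as $\rho<s-(\frac12-\frac\alpha4)$.

\begin{proposition}\label{linear}
Let $u$ be a smooth solution of \eqref{eq} on $[0,T]$, $T\le1$, with $\|u\|_{X^s_T}\le R$. Every smooth solution $\psi$ of \eqref{adj} satisfies
\[ \|\psi(t)\|_{H^r}\le C_R\|\psi(t')\|_{H^r},\qquad t,t'\in[0,T]. \]
\end{proposition}

\subsection{The normal form}
Set $z=2u$ and $f=J^r\psi$. For a symbol $p(\xi,\eta)$, define $\Pi_p$ by
\[ \widehat{\Pi_p(z,f)}(\xi)=\int p(\xi,\eta)\widehat z(\xi-\eta)\widehat f(\eta)\,d\eta. \]
We identify $(\xi,\eta)$ with $(\xi-\eta,\eta,-\xi)\in\Gamma^3$. The equations become
\[ \D z=\tfrac12\partial_x(z^2),\qquad \D f=Qf:=J^r(z\partial_xJ^{-r}f). \]
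We compare $Q$ with the skew-symmetric operator
\[ Af=\frac12\sum_{N/2\le N'\le2N}P_N\big(z\partial_xf_{N'}+\partial_x(zf_{N'})\big). \]
We have $Qf=i\Pi_q(z,f)$ and $Af=i\Pi_a(z,f)$, where
\[ q(\xi,\eta)=\eta\frac{\cro\xi^r}{\cro\eta^r},\qquad a(\xi,\eta)=\frac{\xi+\eta}2\sum_{N/2\le N'\le2N}\phi_N(\xi)\phi_{N'}(\eta). \]
The symbol $a$ is supported where $\cro\xi\sim\cro\eta$, and $a(\xi,\xi)=q(\xi,\xi)=\xi$.

Let $N_0\ge N_*$ be a dyadic number to be chosen. No implicit constant will depend on it. We set
\begin{equation}\label{defb}
b=\frac{(1-\chi(\xi/N_0))(a-q)}{\Omega_3},\qquad g=f+\Pi_b(z,f).
\end{equation}
Since $b$ is real and even, $g$ is real. As in \eqref{leibniz}, and because $i\Pi_{\Omega_3b}(z,f)=P_{>N_0}(A-Q)f$, we have
\begin{equation}\label{Dg}
\D g=Af+P_{\le N_0}(Q-A)f+\Pi_b(\D z,f)+\Pi_b(z,Qf).
\end{equation}
We write $Af=Ag-A\Pi_b(z,f)$ and use $\int gAg=0$ to obtain
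\begin{equation}\label{dg}
\frac d{dt}\|g\|_{L^2}^2=2\int g\,P_{\le N_0}(Q-A)f\,dx+i\Lambda_4(c;z,z,f,g).
\end{equation}
Here the four frequencies are $(\zeta_1,\zeta_2,\eta,-\xi)$ and, with $\theta_j=\eta+\zeta_j$,
\begin{equation}\label{defc}
c=(\xi-\eta)b(\xi,\eta)+\sum_{j=1}^2\big[b(\xi,\theta_j)q(\theta_j,\eta)-a(\xi,\theta_j)b(\theta_j,\eta)\big].
\end{equation}

\subsection{Estimates for the correction and the remainder}
In the next two lemmas $z$, $f$ and $g$ are arbitrary smooth functions.

\begin{lemma}\label{bil}
We have
\begin{align*}
\|\Pi_b(z,f)\|_{L^2}&\lesssim N_0^{-\eps}\|z\|_{H^s}\|f\|_{L^2},\\
\|\Pi_b(z,f)\|_{H^{-1}}&\lesssim\min\big\{\|z\|_{H^{s-1}}\|f\|_{L^2},\ \|z\|_{H^s}\|f\|_{H^{-1}}\big\}.
\end{align*}
\end{lemma}

\begin{proof}
On the support of $b$, each of $\cro\xi$, $\cro\eta$, $\cro{\xi-\eta}$ is $O(\xi_{max})$. So all three bounds follow if we prove the first one with $b$ replaced by $b^\sharp=\xi_{max}\cro\xi^{-1}|b|$. By Lemma \ref{symb},
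\[ b^\sharp\lesssim\xi_{max}^{2-\alpha}\cro\xi^{-1-\rho}\cro\eta^{-r}. \]
By duality and \eqref{CS1}, a block has norm $\lesssim N_1^{1/2}\sup(b^\sharp\cro{\xi-\eta}^{-s})$. According as the lowest frequency is $\xi-\eta$, $\eta$ or $\xi$, this is bounded by
\[ N^{-\alpha}N_1^{\frac12-s},\qquad N^{\rho-s}N_1^{\frac12-r}\qquad\text{or}\qquad N^{3\rho-s}N_1^{-\frac12-\rho}. \]
Each of these is $O(N^{-\eps})$, because $s>3\rho\ge1-\alpha$ and $r>\frac12$. Only blocks with $N\gtrsim N_0$ occur.
\end{proof}

\begin{lemma}\label{rem}
We have
\[ \Big|\int_I\Lambda_4(c;z,z,f,g)\,dt\Big|\lesssim N_0^{-\eps}\|z\|_{X^s_I}^2\|f\|_{X^0_I}\|g\|_{X^0_I}. \]
\end{lemma}

\begin{proof}
Again only blocks with $N\gtrsim N_0$ occur. In a block, let $n\le n'$ be the sizes of $\xi,\eta$ and let $K\le K'$ be those of $\zeta_1,\zeta_2$, each pair in increasing order. Proposition \ref{symc} states that
\begin{align}
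|c|&\lesssim N^{1-\alpha}(n'/n)^r&&\text{always},\label{c1}\\
|c|&\lesssim N_2N^{-\alpha}(N/n)^r&&\text{if }n'\sim N.\label{c2}
\end{align}
Let $G$ be the product of $\sup|c|$, of $(KK')^{-s}$, and of the constant in Proposition \ref{quad} without its logarithm. It suffices to show that $G\lesssim N^{-\eps}$. We use part (ii) of that proposition in Region A and part (i) elsewhere.

\smallskip\noindent
\textbf{Region A:} $N_1\sim N$. By \eqref{c1},
\[ G\lesssim N^{1-\alpha}N^{-2s}N^{1-\frac\alpha2}=N^{2-\frac{3\alpha}2-2s}. \]

\noindent
\textbf{Region B:} $n'\ll N$. Then $(N_1,N_2)=(n,n')$ and $K\sim N$. By \eqref{c1} and $r-\frac12=\frac\alpha2$,
\[ G\lesssim N^{1-\alpha}(n'/n)^{\frac\alpha2}N^{-2s}N^{1-\alpha}\le N^{2-\frac{3\alpha}2-2s}. \]

\noindent
\textbf{Region C:} $n\ll n'\sim N$. Then $K'\sim N$ and $N_1N_2\sim nK$. By \eqref{c2},
\[ G\lesssim N^{-\alpha}(N/n)^r(KN)^{-s}(nK)^{\frac12}N^{1-\alpha}\le N^{3\rho-s}K^{\frac12-s}\le N^{3\rho-s}+N^{3\rho+\frac12-2s}. \]

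\noindent
\textbf{Region D:} $N_1\ll n\sim N$. Then $N_1\sim K$ and $N_2\sim K'$. By \eqref{c2},
\[ G\lesssim N^{-\alpha}(N_1N_2)^{\frac12-s}\min\{N_2,N^{1-\alpha}\}. \]

We conclude by \eqref{cond} in Regions A, B and C, and by Lemma \ref{numer} in Region D.
\end{proof}

\subsection{Proof of Proposition \ref{linear}}
Constants may now depend on $R$. Let $I\subset[0,T]$ and $F=\|f\|_{L^\infty_IL^2}$. Almost orthogonality gives $\|Af\|_{H^{-1}}\lesssim\|z\|_{L^\infty}\|f\|_{L^2}$, and $\|Qf\|_{H^{-1}}=\|z\partial_x\psi\|_{H^{-\rho}}$ is estimated by \eqref{prod3}. Corollary \ref{strich} applies with $\beta=\rho$, so
\[ \|Qf\|_{L^1_IH^{-1}}+\|Af\|_{L^1_IH^{-1}}\lesssim|I|^{\frac34}F. \]
Together with \eqref{Dg} and Lemma \ref{bil}, this shows that
\[ \|g-f\|_{L^\infty_IL^2}\lesssim N_0^{-\eps}F,\qquad \|f\|_{X^0_I}+\|g\|_{X^0_I}\lesssim F. \]
We integrate \eqref{dg} between two points of $I$ and use Lemma \ref{rem}. For any $t'\in I$ we find
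\[ F^2\le\|f(t')\|_{L^2}^2+C\big(N_0|I|^{\frac34}+N_0^{-\eps}\big)F^2. \]
Choosing $N_0$ large and then $|I|$ small, in terms of $R$, we get $F\le2\|f(t')\|_{L^2}$. A number of such intervals depending only on $R$ covers $[0,T]$. \qed

\section{Proof of Theorems \ref{th:main} and \ref{th:extra}}\label{sec:6}

Fix $s>s_\alpha$ and $\widetilde s_\alpha<s'\le s$.

\subsection{\emph{A priori} estimates}

\begin{lemma}\label{apriori}
There are $A_0\in(0,1]$, $\beta_0>0$ and $C_0\ge1$ with the following property. If $u_0\in H^\infty$ and $T\le A_0(1+\|u_0\|_{H^{s'}})^{-\beta_0}$, then $T<T^*$ and
\begin{equation}\label{ap1}
\|u\|_{X^\sigma_T}\le C_0\|u_0\|_{H^\sigma},\qquad\sigma\in\{s',s,s+3\}.
\end{equation}
Moreover, for dyadic $K\ge N_*$,
\begin{equation}\label{ap2}
\|P_{>K}u\|_{L^\infty_TH^s}\lesssim\|P_{>K/2}u_0\|_{H^s}+K^{-\eps}(1+\|u_0\|_{H^s})^2.
\end{equation}
\end{lemma}

\begin{proof}
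Let $T\le1$ with $T<T^*$, and put $Y_\sigma=(1+\|u\|_{X^{s'}_T})\|u\|_{X^\sigma_T}$. Summing Proposition \ref{energy} over the dyadic frequencies above $K$ gives
\begin{equation}\label{tail}
\|P_{>K}u\|_{L^\infty_TH^\sigma}\lesssim\|P_{>K/2}u_0\|_{H^\sigma}+K^{-\eps}Y_\sigma.
\end{equation}
By \eqref{prod1} and Corollary \ref{strich}, which applies since $s'>\frac12-\frac\alpha4$,
\[ \|\D u\|_{L^1_TH^{\sigma-1}}\lesssim\|u\|_{L^1_TL^\infty}\|u\|_{L^\infty_TH^\sigma}\lesssim T^{\frac34}Y_\sigma. \]
Duhamel's formula then gives $\|P_{\le K}u\|_{L^\infty_TH^\sigma}\lesssim\|u_0\|_{H^\sigma}+KT^{3/4}Y_\sigma$. Taking $K\sim N_*T^{-1/2}$, we obtain $C\ge1$ and $\kappa>0$ such that, for the three values of $\sigma$,
\begin{equation}\label{boot}
\|u\|_{X^\sigma_T}\le C\|u_0\|_{H^\sigma}+CT^\kappa(1+\|u\|_{X^{s'}_T})\|u\|_{X^\sigma_T}.
\end{equation}

Take $\beta_0=1/\kappa$ and $A_0$ so small that the assumption on $T$ implies
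\[ CT^\kappa(1+3C\|u_0\|_{H^{s'}})\le\tfrac12. \]
The norm $\|u\|_{X^{s'}_T}$ is continuous in $T$ and tends to $\|u_0\|_{H^{s'}}$ as $T\to0$. By \eqref{boot} and a continuity argument, it stays below $2C\|u_0\|_{H^{s'}}$. Then \eqref{boot} gives \eqref{ap1} with $C_0=2C$, as long as $T<T^*$. The case $\sigma=s+3$ rules out blow-up in this range of $T$. Finally, \eqref{ap2} follows from \eqref{tail}.
\end{proof}

\subsection{The Lipschitz bound}
Given $R',R>0$, set
\[ \B=\{u_0\in H^s:\|u_0\|_{H^{s'}}\le R',\ \|u_0\|_{H^s}\le R\},\qquad T=A_0(1+R')^{-\beta_0}. \]
The set $\B$ is convex. It is invariant under $P_{\le K}$, so $\B\cap H^\infty$ is dense in it.

\begin{lemma}\label{lip}
For $u_0,v_0\in\B\cap H^\infty$ and $0\le t\le T$,
\[ \|S(t)v_0-S(t)u_0\|_{H^{-r}}\le C_R\|v_0-u_0\|_{H^{-r}}. \]
\end{lemma}

\begin{proof}
The difference $w=v-u$ of the two solutions satisfies $\D w=\partial_x(2uw+w^2)$. If $\psi$ solves \eqref{adj}, it follows that
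\[ \frac d{dt}\int w\psi\,dx=\int\psi\,\partial_x(w^2)\,dx. \]
We prescribe $\psi=J^{-2r}w$ at time $t$ and integrate from $0$ to $t$. By Proposition \ref{linear}, \eqref{ap1} and \eqref{H1},
\[ \|w(t)\|_{H^{-r}}\le C_R\|w(0)\|_{H^{-r}}+C'\|w(0)\|_{H^1}^2, \]
where $C'$ depends only on $R$ and on a bound for the data in $H^{s+3}$. Now divide the segment from $u_0$ to $v_0$ into $k$ equal parts, apply this inequality to each part, and add. The quadratic terms contribute $C'k^{-1}\|v_0-u_0\|_{H^1}^2$ in total, which tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Existence and continuity of the flow}
Let $u_0,v_0\in\B\cap H^\infty$ and $K\ge N_*$. We estimate the low frequencies of the difference by Lemma \ref{lip} and the high frequencies by \eqref{ap2}. This gives, for $0\le t\le T$,
\begin{equation}\label{cont}
\|S(t)v_0-S(t)u_0\|_{H^s}\le C_R\big(K^{s+r}\|v_0-u_0\|_{H^s}+\|P_{>K/2}u_0\|_{H^s}+K^{-\eps}\big).
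\end{equation}
The high frequency tails of a convergent sequence in $H^s$ are uniformly small. So if data in $\B\cap H^\infty$ converge in $H^s$, their solutions form a Cauchy sequence in $C([0,T]:H^s)$. This defines $S(t)u_0$ for all $u_0\in\B$, and the limit solves \eqref{eq} in the sense of distributions.

Lemma \ref{lip} and \eqref{cont} pass to the limit. The former is Theorem \ref{th:extra}(ii). The latter shows that the flow is continuous from $\B$ to $C([0,T]:H^s)$. By Corollary \ref{strich}, \eqref{ap1} and Fatou's lemma, the limit satisfies $\sum_NN^\beta\|u_N\|_{L^4_TL^\infty}<\infty$ for $\beta<s-(\frac12-\frac\alpha4)$, which gives \eqref{class}.

Taking $R'=\|u_0\|_{H^{s'}}$ yields the lifespan stated in Theorem \ref{th:main}. Given a shorter time $\widetilde T$, take $R>\|u_0\|_{H^s}$ and $R'>\|u_0\|_{H^{s'}}$ with $A_0(1+R')^{-\beta_0}\ge\widetilde T$. Then $\B$ is the required neighbourhood of $u_0$.

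\subsection{Unconditional uniqueness}
Let $u\in C([0,T_1]:H^s)$ be any distributional solution of \eqref{eq}, with $\|u\|_{L^\infty_{T_1}H^s}\le R_1$. Define $\B$ and $T$ with $R'=R=C_0R_1$. We claim that $u(t)=S(t)u_0$ for $t\le\min\{T,T_1\}$. Since $T$ depends only on $R_1$, uniqueness on $[0,T_1]$ follows by iteration.

The truncation $v=P_{\le K}u$ is smooth and solves
\[ \D v=\partial_x(v^2)+F_K,\qquad F_K=\partial_x\big(P_{\le K}(u^2)-(P_{\le K}u)^2\big). \]
By \eqref{cond}, the product law \eqref{prod2} applies. Since $\rho-1=-r$, dominated convergence gives
\begin{equation}\label{FK}
\|F_K\|_{L^1_{T_1}H^{-r}}\to0\qquad\text{as }K\to\infty.
\end{equation}

Fix $K$ and $t$, and put $h=t/k$ and $t_j=jh$. For $0\le j<k$ and $0\le\tau\le h$, let
\[ e_j(\tau)=v(t_j+\tau)-S(\tau)v(t_j). \]
Then $e_j(0)=0$ and
\[ \D e_j=F_K(t_j+\tau)+\partial_x\big[(v(t_j+\tau)+S(\tau)v(t_j))\,e_j\big]. \]
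By \eqref{ap1}, the functions $v$, $F_K$ and $S(\tau)v(t_j)$ are bounded in $H^3$ by a constant $C_K$ independent of $j$ and $k$. Duhamel's formula gives first $\|e_j(\tau)\|_{H^1}\le C_Kh$, and then
\[ \|e_j(h)\|_{H^{-r}}\le\int_{t_j}^{t_{j+1}}\|F_K\|_{H^{-r}}+C_Kh^2. \]
Now
\[ v(t)-S(t)v(0)=\sum_{j=0}^{k-1}\big[S(t-t_{j+1})v(t_{j+1})-S(t-t_{j+1})S(h)v(t_j)\big]. \]
Both $v(t_{j+1})$ and $S(h)v(t_j)$ lie in $\B\cap H^\infty$, by \eqref{ap1} and the choice of $R$. So Lemma \ref{lip} bounds the $j$th term by $C_R\|e_j(h)\|_{H^{-r}}$. Letting $k\to\infty$, we obtain
\[ \|P_{\le K}u(t)-S(t)P_{\le K}u_0\|_{H^{-r}}\le C_R\|F_K\|_{L^1_{T_1}H^{-r}}. \]
By \eqref{FK}, the claim follows as $K\to\infty$. This completes the proof of Theorems \ref{th:main} and \ref{th:extra}. \qed

\appendix

\section{Symbol estimates}\label{app}

\subsection{Estimates for the resonance functions}

\begin{lemma}\label{res}
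There are $c_0,C>0$ such that, on $\Gamma^4$,
\begin{gather}
\xi_{max}-\xi_{min}\le2M_{med},\label{spread}\\
|\Omega_4|\ge M_{min}\big(c_0M_{med}\cro{\xi_{max}}^{\alpha-1}-C\big).\label{Om4}
\end{gather}
There is a dyadic $N_*\ge8\max\{1,\xi_0\}$ such that, on $\Gamma^3$,
\begin{equation}\label{Om3}
|\Omega_3|\gtrsim\xi_{min}\,\xi_{max}^\alpha\qquad\text{when }\xi_{max}\ge N_*/2.
\end{equation}
\end{lemma}

\begin{proof}
Set $m_j=\xi_1+\xi_{j+1}$ for $j=1,2,3$. The four frequencies are the numbers $\frac12(\pm m_1\pm m_2\pm m_3)$ with an even number of minus signs. Hence each $|\xi_j|$ is within $M_{med}$ of $\frac12M_{max}$, which gives \eqref{spread}. It also follows that $\xi_{max}=\frac12\sum|m_j|$, and that $\Omega_4$ is symmetric in the $m_j$ and odd in each of them. We may thus assume $0\le m_1\le m_2\le m_3$, and then
\[ \Omega_4=\int_{-m_1/2}^{m_1/2}\big[\omega'(x_\theta)-\omega'(y_\theta)\big]d\theta,\qquad x_\theta=\frac{m_3+m_2}2+\theta,\quad y_\theta=\frac{m_3-m_2}2+\theta. \]
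The function $\omega''$ has constant sign on $[\xi_0,\infty)$, say positive. Also $\omega'$ is even, and it is bounded on $[0,\xi_0]$. Since $\alpha\le1$, we deduce that
\[ \omega'(x)-\omega'(y)\ge2c_0\cro{\xi_{max}}^{\alpha-1}(x-|y|)-C\qquad\text{for }|y|\le x\le\xi_{max}. \]
The quantity $x_\theta-|y_\theta|=\min\{m_2,m_3+2\theta\}$ is nonnegative, and it equals $m_2$ for $\theta\ge0$. This proves \eqref{Om4}.

For \eqref{Om3}, take $\xi_4=0$. Then $M_{min}\le M_{med}\le M_{max}$ are $|\xi_1|,|\xi_2|,|\xi_3|$ in increasing order, and $M_{med}\ge\frac12\xi_{max}$.
\end{proof}

\subsection{Division by $\Omega_3$}
For $\{j,k,l\}=\{1,2,3\}$, let $\partial_j^*=\partial_{\xi_k}-\partial_{\xi_l}$ be the derivative along $\Gamma^3$ with $\xi_j$ frozen; its sign will not matter. We call it \emph{admissible} at a point if $|\xi_k|,|\xi_l|\ge\frac14\xi_{max}$ there. Given a weight $\lambda\ge0$ on $\Gamma^3$, we write $p=\mathcal O^*(\lambda)$ if
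\[ |p|\lesssim\lambda\quad\text{everywhere},\qquad \xi_{max}|\partial_j^*p|\lesssim\lambda\quad\text{wherever $\partial_j^*$ is admissible}. \]
Quotients by $\Omega_3$ are defined to be $0$ where $\Omega_3=0$.

\begin{lemma}\label{div}
Suppose that $p\in C^1(\Gamma^3)$ vanishes for $\xi_{max}\le N_*/2$ and that $p=\mathcal O^*(\xi_{min}\lambda)$. Then $p$ vanishes wherever $\Omega_3$ does, and $p/\Omega_3=\mathcal O^*(\xi_{max}^{-\alpha}\lambda)$.
\end{lemma}

\begin{proof}
Let $\xi_{max}\ge N_*/2$. Where $\partial_j^*$ is admissible, we have $\big||\xi_k|-|\xi_l|\big|\le|\xi_j|\le4\xi_{min}$. Hence
\[ |\partial_j^*\Omega_3|=\big|\omega'(|\xi_k|)-\omega'(|\xi_l|)\big|\lesssim\xi_{min}\,\xi_{max}^{\alpha-1}. \]
If $\xi_{min}>0$, we conclude by \eqref{Om3} and the quotient rule. On a line $\xi_j=0$, both $p$ and the quotient vanish, and the only admissible derivative is along that line.
\end{proof}

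\subsection{Estimates for $b_3$ and $a_4$}

\begin{lemma}\label{syma}
The symbols in \eqref{a4} satisfy $b_3=\mathcal O^*(\xi_{max}^{-\alpha})$ and, on each block,
\[ |a_4|\lesssim N_2\max\{N_2,K\}^{-\alpha}\,\frac{M_{med}}N, \]
uniformly in $K\ge N_*$.
\end{lemma}

\begin{proof}
The function $\nu$ is odd, with $|\nu'|\lesssim1$ and $|\nu''(\xi)|\lesssim\cro\xi^{-1}$. Hence $|a_3|\lesssim\xi_{min}$. Where $\partial_j^*$ is admissible, $\partial_j^*a_3=\nu'(|\xi_k|)-\nu'(|\xi_l|)$ is $O(\xi_{min}/\xi_{max})$. So Lemma \ref{div} gives the bound on $b_3$.

We turn to $a_4$, which vanishes unless $N\gtrsim K$. By symmetry, let $\xi_j$ have size $N_j$. Put $d_{jk}=(\xi_j+\xi_k)b_3(\xi_j,\xi_k)$. The symbol $b_3$ is even, symmetric on $\Gamma^3$, and supported where $\xi_{max}\ge K/2$. In particular
\begin{equation}\label{djk}
|d_{jk}|\lesssim|\xi_j+\xi_k|\max\{N_j,N_k,K\}^{-\alpha}.
\end{equation}

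\noindent\underline{Case $N_2\ll N$}. Here $M_{med}\sim N$, and \eqref{djk} suffices for $d_{12}$ and $d_{34}$. The symmetry of $b_3$ gives $d_{14}=-(\xi_2+\xi_3)b_3(\xi_1,\xi_2+\xi_3)$. By the mean value theorem with $\xi_1$ frozen,
\[ d_{13}+d_{14}=\xi_3\big[b_3(\xi_1,\xi_3)-b_3(\xi_1,\xi_2+\xi_3)\big]+O(N_2N^{-\alpha})=O(N_2N^{-\alpha}). \]
The same argument, with $\xi_1$ and $\xi_2$ exchanged, applies to $d_{23}+d_{24}$.

\smallskip
\noindent\underline{Case $N_2\sim N$}. We must show that $|a_4|\lesssim M_{med}N^{-\alpha}$. If $M_{med}\sim N$, this follows from \eqref{djk}. If $M_{med}\ll N$, relabel the frequencies so that $|\xi_1+\xi_2|=M_{max}$. Then \eqref{djk} handles every term except
\[ d_{12}+d_{34}=(\xi_1+\xi_2)\big[b_3(\xi_1,\xi_2)-b_3(-\xi_3,-\xi_4)\big]. \]
The numbers $\xi_1,\xi_2,-\xi_3,-\xi_4$ are all within $M_{med}$ of $\frac12(\xi_1+\xi_2)$. By the mean value theorem with $\xi_1+\xi_2$ frozen, the bracket is $O(M_{med}N^{-1-\alpha})$.
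\end{proof}

\subsection{Estimates for $b$ and $c$}

\begin{lemma}\label{symb}
The symbol in \eqref{defb} satisfies $b=\mathcal O^*(\xi_{max}^{1-\alpha}\cro\xi^{-\rho}\cro\eta^{-r})$, uniformly in $N_0\ge N_*$.
\end{lemma}

\begin{proof}
Let $p=(1-\chi(\xi/N_0))(a-q)$, which is supported in $|\xi|\ge N_0$. By Lemma \ref{div}, it suffices to show that $p=\mathcal O^*(\lambda)$ with $\lambda=\xi_{min}\xi_{max}\cro\xi^{-\rho}\cro\eta^{-r}$.

If $|\xi|\ll|\eta|$ or $|\eta|\ll|\xi|$, then $a=0$ and $\lambda\sim|\xi\eta|\cro\xi^{-\rho}\cro\eta^{-r}\sim|q|$. The only admissible derivative is the one in the larger of the variables $\xi,\eta$, and it gains a factor $\xi_{max}^{-1}$.

If $|\xi|\sim|\eta|$, then $\lambda\sim|\xi-\eta|$, and $|\nabla^kp|\lesssim\xi_{max}^{1-k}$ for $k\le2$. This suffices unless $|\xi-\eta|\ll\xi_{max}$. In that case the only admissible derivative is $\partial_\xi+\partial_\eta$. Both $p$ and $(\partial_\xi+\partial_\eta)p$ vanish on the diagonal $\xi=\eta$, so the mean value theorem gives the required bounds.
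\end{proof}

\begin{proposition}\label{symc}
The symbol \eqref{defc} satisfies \eqref{c1} and \eqref{c2}.
\end{proposition}

\begin{proof}
We have $|q(\theta,\eta)|\le\cro\theta^r\cro\eta^\rho$. Also $|a(\xi,\theta)|\lesssim\cro\xi$, and $a(\xi,\theta)=0$ unless $\cro\theta\sim\cro\xi$. Since $\rho\le r$, Lemma \ref{symb} gives
\begin{align}
|b(\xi,\eta)|&\lesssim(n')^{-\alpha}(n'/n)^r,\label{t1}\\
|b(\xi,\theta)q(\theta,\eta)|&\lesssim(\cro\xi+\cro\theta)^{1-\alpha}\big(\cro\eta/\cro\xi\big)^\rho,\label{t2}\\
|a(\xi,\theta)b(\theta,\eta)|&\lesssim(n')^{1-\alpha}\big(\cro\xi/\cro\eta\big)^r.\label{t3}
\end{align}
These imply \eqref{c1}, and hence \eqref{c2} when $N_2\sim N$.

Assume now that $N_2\ll n'\sim N$, and set $E=N_2N^{-\alpha}(N/n)^r$. Exactly two of the four frequencies are small, that is, $O(N_2)$. At least one of them is a $\zeta_j$, say $\zeta_1$. In each of the three cases below, $c$ reduces, up to $O(E)$, to terms of the form $O(N)$ times an increment of $b$. Each increment is over a distance $O(N_2)$ in an admissible direction, so it is $O(E/N)$ by Lemma \ref{symb}. This will prove \eqref{c2}.

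\smallskip
\noindent\underline{Case where $\zeta_2$ is small}. All the values of $b$ in \eqref{defc} are $O(N^{-\alpha})$, and both $q(\theta_j,\eta)$ and $a(\xi,\theta_j)$ equal $\eta+O(N_2)$. Thus
\[ c=\eta\big[b(\xi,\theta_1)-b(\theta_2,\eta)\big]+\eta\big[b(\xi,\theta_2)-b(\theta_1,\eta)\big]+O(E). \]
In the first bracket the frequency $\xi-\theta_1=\theta_2-\eta=\zeta_2$ is frozen. In the second, $\zeta_1$ is frozen.

\smallskip
\noindent\underline{Case where $\eta$ is small}. By \eqref{t2}, both terms $b(\xi,\theta_j)q(\theta_j,\eta)$ are bounded by
\[ N^{1-\alpha}(n/N)^\rho=nN^{-\alpha}(N/n)^r\lesssim E. \]
Moreover $a(\xi,\theta_1)=0$, $\theta_2=\xi-\zeta_1$ and $a(\xi,\theta_2)=\xi+O(N_2)$. With \eqref{t1}, this gives
\[ c=\xi\big[b(\xi,\eta)-b(\xi-\zeta_1,\eta)\big]+O(E). \]

\smallskip
\noindent\underline{Case where $\xi$ is small}. By \eqref{t3}, both terms $a(\xi,\theta_j)b(\theta_j,\eta)$ are bounded by $N^{1-\alpha}(n/N)^r\le N^{1-\alpha}(n/N)^\rho\lesssim E$. The frequency $\theta_2=\xi-\zeta_1$ is small. So by \eqref{t2} and $r=\rho+\alpha$,
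\[ |b(\xi,\theta_2)q(\theta_2,\eta)|\lesssim N_2^{1-\alpha}(N/n)^\rho\lesssim N_2n^{-\alpha}(N/n)^\rho=E. \]
Finally $q(\theta_1,\eta)=\eta+O(N_2)$. With \eqref{t1}, this gives
\[ c=\eta\big[b(\xi,\eta+\zeta_1)-b(\xi,\eta)\big]+O(E).\qedhere \]
\end{proof}

\end{document}
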